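\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\inte}{Int}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{obs}[teo]{Remark}

\title{Brouwer's theorem for branched coverings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brouwer showed that an orientation preserving homeomorphism of the plane with an invariant compact set has a fixed point. Garc\'ia \cite{garcia} obtained versions of this result for branched coverings of degree two, under conditions on the position of the compact set. This left open whether the compact set alone forces a periodic point. We show that it does not, in any degree $d\geq 2$, even for $C^\infty$ or piecewise affine maps. We also show that Brouwer's theorem survives at the critical points: if all of them are non-wandering, there is a fixed point.
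\end{abstract}

\section{Introduction}

Much of the topological dynamics of surfaces rests on a theorem of Brouwer \cite{brouwer}: if an orientation preserving homeomorphism $f$ of the plane has no fixed point, then every point is wandering. In particular, a non-empty compact set $K$ with $f(K)=K$ forces a fixed point.

The simplest non-invertible maps for which one may hope for such a statement are the branched coverings of the plane, that is, the topological counterparts of complex polynomials. (Throughout, they preserve orientation and have finite degree.) When $K$ is connected, the answer is known. Blokh, Fokkink, Mayer, Oversteegen and Tymchatyn \cite{bfmot} proved that such a map has a fixed point in every invariant continuum that does not separate the plane; see also \cite{bo}. For disconnected sets, Garc\'ia \cite{garcia} gave sufficient conditions in degree two. He showed, for instance, that there is a fixed point if $K$ is totally invariant and does not separate the critical point from its image. These results leave the following question open.

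\medskip
(*) Must a branched covering of the plane with a non-empty invariant compact set have a periodic point?
\medskip

For coverings of the open annulus the answer is negative; see the work of Iglesias, Portela, Rovella and Xavier \cite{iprx}. This does not decide (*), since filling in an end of the annulus creates a fixed critical point.

We answer (*) in the negative, and we identify a recurrence hypothesis that does produce a fixed point. Our first theorem says that a branched covering can have any subshift as its only recurrent behaviour.

\begin{teo}\label{real}
Let $d\geq 2$, and let $X\subset\{0,\ldots,d-1\}^{\N}$ be a non-empty closed set which the shift maps into itself. There exist a $C^\infty$ branched covering $f$ of the plane, of degree $d$ and with a single critical point, and a compact set $K$ with $f(K)\subset K$, such that $f|_K$ is conjugate to the shift on $X$ and every point outside $K$ is wandering.
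\end{teo}

From this theorem and its proof we deduce the answer to (*), and also that no period forces any other.

\begin{cor}\label{cor}
Let $d\geq 2$.
\begin{enumerate}
\item There exists a branched covering $f$ of the plane, of degree $d$, with a non-empty compact set $K=f(K)$ and without periodic points. One may require in addition any one of the following:
\begin{enumerate}
\item $f$ is $C^\infty$ and the entropy of $f|_K$ is as close to $\log d$ as desired;
\item $f$ is piecewise affine, with finitely many pieces;
\item $f|_K$ is a minimal homeomorphism.
\end{enumerate}
\item Every set of positive integers is the set of least periods of some $C^\infty$ branched covering of the plane of degree $d$.
\end{enumerate}
\end{cor}

In these examples the orbit of the critical point tends to infinity. Our second theorem shows that recurrence at the critical points has the effect predicted by Brouwer.

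\begin{teo}\label{crit}
Let $f$ be a branched covering of the plane of degree $d\geq 2$. If every critical point of $f$ is non-wandering, then $f$ has a fixed point.
\end{teo}

Thus a fixed point free covering of degree two may have a recurrent set of large entropy, but its critical point must wander. It also follows that a branched covering has a fixed point if it is topologically transitive, or if it preserves a finite measure of full support. One non-wandering critical point is not enough (Remark \ref{one}). Our examples are not real analytic, and we do not answer (*) in that class.

\section{Preliminaries}

\subsection{Branched coverings.}

We identify the plane with $\C$. A {\it branched covering} is a proper continuous map $f:\C\to\C$ that has the form $z\mapsto z^k$, $k\geq 1$, in suitable orientation preserving charts around each point and its image. The points where $k>1$ are the {\it critical points}. There are finitely many of them, and their images are the {\it critical values}. Every other value has the same number $d$ of preimages, called the {\it degree}. The map extends to the sphere $\hat\C$ with $f^{-1}(\infty)=\{\infty\}$.

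A point is {\it wandering} if it has a neighbourhood $U$ such that $f^k(U)\cap U=\emptyset$ for all $k\geq 1$. A set is {\it free} if it is disjoint from its image.

\subsection{Complex dynamics background.}

The following theorem combines Thurston's characterization of rational maps \cite{dh} with a result of Berstein and Levy \cite{levy}; see also \cite{bfh} and \cite[Chapter 10]{hubbard}.

\begin{teo}[Thurston, Berstein, Levy]\label{tbl}
Let $g$ be a branched covering of the plane of degree $d\geq 2$ whose critical points are all periodic, and let $P$ be the union of their orbits. Then there exist a polynomial $q$ of degree $d$ and orientation preserving homeomorphisms $\varphi_0,\varphi_1$ of $\hat\C$, which fix $\infty$ and are isotopic relative to $P\cup\{\infty\}$, such that $\varphi_0\circ g=q\circ\varphi_1$.
\end{teo}

We will also use B\"ottcher's coordinate \cite[\S 9]{milnor}. Let $q$ be a polynomial of degree $d\geq 2$ with bounded critical orbits, and let $B$ be the open set of points of $\C$ whose orbits tend to $\infty$. Then $q^{-1}(B)=B$, and there is a conformal isomorphism $\Phi:\{|w|>1\}\to B$, tending to $\infty$ at $\infty$, such that
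$$q(\Phi(w))=\Phi(w^d).$$

\subsection{Previous results.}

We need three facts from dimension one.

\begin{prop}[{\cite[\S 3.7]{alm}}]\label{rot}
A continuous non-decreasing map $G:\R\to\R$ with $G(t+1)=G(t)+1$ has a rotation number, which depends continuously on $G$ in the uniform topology. If the induced circle map has a periodic point, this number is rational.
\end{prop}

\begin{prop}[Grillenberger \cite{grill}]\label{gr}
For every $h\in(0,\log d)$ there is a minimal subshift on $d$ symbols with entropy $h$.
\end{prop}

\begin{prop}[{Thue; see \cite[Chapter 2]{lothaire}}]\label{thue}
The Thue--Morse word $\tau=01101001\ldots$ has no factor $vvv$ with $v$ non-empty.
\end{prop}

\section{Recurrence without injectivity}

\subsection{Two propositions.}

We parametrize the line $\{\re z=-1\}$ by
$$p(t)=-1-it,\qquad t\in\R.$$
The argument of $p(t)$ increases with $t$. Theorem \ref{real} and Corollary \ref{cor} will follow from the first proposition below, and Theorem \ref{crit} from the second.

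\begin{prop}\label{model}
Let $d\geq 2$, and let $I_0<\cdots<I_{d-1}$ be pairwise disjoint non-degenerate compact intervals with union $I$. Let $g:I\to\R$ be continuous and strictly increasing on each $I_j$, and let $Y\subset I$ be a non-empty compact set. There is a branched covering $f$ of degree $d$, with a single critical point, such that:
\begin{enumerate}
\item $f(p(t))=p(g(t))$ for all $t\in Y$;
\item $\re f(z)>\re z$ for all $z\notin p(Y)$.
\end{enumerate}
If $g$ is $C^\infty$ and $g'>0$, then $f$ can be chosen $C^\infty$. If $g$ is affine on each $I_j$ and $Y$ is a finite union of intervals, then $f$ can be chosen piecewise affine.
\end{prop}

\begin{prop}\label{pcf}
A branched covering of the plane of degree $d\geq 2$ whose critical points are all periodic has a fixed point.
\end{prop}

\subsection{The wandering case.}

As on the annulus \cite{iprx}, we remove unwanted periodic orbits by a drift that vanishes only on a prescribed set. In the plane, the drift must also carry the critical point away and never bring anything back. We achieve this by branching in such a way that every half plane $\{\re z\geq a\}$ is mapped into itself.

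\begin{lema}\label{cone}
Under the hypotheses of Proposition \ref{model}, there is a branched covering $F$ of degree $d$, whose only critical point is $0$, such that:
\begin{enumerate}
\item $F(rz)=rF(z)$ for all $r\geq 0$, and $F(z)=z$ if $\re z\geq 0$;
\item $\re F(z)\geq\re z$ for all $z$;
\item $F(p(t))=p(g(t))$ for all $t\in I$.
\end{enumerate}
If $g$ is $C^\infty$ and $g'>0$, then $F$ can be chosen $C^\infty$ on $\C\setminus\{0\}$. If $g$ is affine on each $I_j$, then $F$ can be chosen piecewise linear.
\end{lema}

\begin{proof}
Take $T$ such that $I\cup g(I)\subset(-T,T)$. Choose a compact convex set $Q\subset\{\re z\geq-1\}$ which has $0$ in its interior and whose boundary contains the segment $p([-T-1,T+1])$. We take $\partial Q$ smooth in the smooth case, and polygonal otherwise.

Define a curve $\gamma:\R\to\C\setminus\{0\}$ as follows. Put $\gamma(t)=p(t)$ for $|t|\geq T$, and $\gamma(t)=p(g(t))$ for $t\in I$. On the remaining intervals, let $\gamma$ run counterclockwise along $\partial Q$, without stopping:
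\begin{itemize}
\item on $[-T,\min I_0]$ and on $[\max I_{d-1},T]$ it stays in $p([-T,T])$;
\item between $I_j$ and $I_{j+1}$ it goes from $p(g(\max I_j))$ to $p(T)$, then around the rest of $\partial Q$ to $p(-T)$, and then to $p(g(\min I_{j+1}))$.
\end{itemize}
According to the case, the parametrization can be chosen smooth with non-vanishing derivative, or piecewise affine. We have $\re\gamma\geq-1$. The argument of $\gamma$ is strictly increasing, and its total variation is $\pi+2\pi(d-1)$.

Every point of the open left half plane is uniquely of the form $rp(t)$ with $r>0$. We set
$$F(rp(t))=r\gamma(t),\qquad F(z)=z\ \text{ if }\re z\geq 0.$$
The two formulas are compatible, because $F$ is the identity on a neighbourhood of the imaginary axis minus $0$. Items 1 and 3 and the regularity statements follow from the definition. Item 2 holds because $r\re\gamma(t)\geq-r=\re(rp(t))$.

Finally, $F(re^{i\alpha})=r\Lambda(\alpha)e^{im(\alpha)}$, where $\Lambda$ is positive, continuous and $2\pi$-periodic, and $m$ is an increasing homeomorphism of $\R$ with $m(\alpha+2\pi)=m(\alpha)+2\pi d$. So $F$ is the composition of the orientation preserving homeomorphism
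$$re^{i\alpha}\mapsto (r\Lambda(\alpha))^{1/d}e^{im(\alpha)/d}$$
with $z\mapsto z^d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Let $b:\C\to[0,1]$ be a $\frac12$-Lipschitz function whose zero set is exactly $p(Y)$. In the smooth case we take $b$ of class $C^\infty$, as a rapidly converging sum of bump functions. Otherwise we take $b=\frac12\min(1,\delta)$, where $\delta$ is the distance to $p(Y)$ in the maximum norm of $\R^2$. This function is piecewise affine when $Y$ is a finite union of intervals.

The map $H(z)=z+b(z)$ is an orientation preserving homeomorphism of $\C$, and it fixes $p(Y)$ pointwise. Put $f=F\circ H$. Then
$$\re f(z)\geq\re H(z)=\re z+b(z),$$
and both conclusions follow from Lemma \ref{cone}.

In the smooth case, it remains to deal with the singularity of $F$ at $0$. Since $H^{-1}(0)\notin p(Y)$, there is $\varepsilon\in(0,1)$ such that $b(z)>\varepsilon$ whenever $|H(z)|\leq\varepsilon$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, non-decreasing, positive on $(0,\infty)$, equal to $1$ on $[\varepsilon,\infty)$, and flat at $0$. Replace $F$ by
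$$F_\chi(w)=F\big(\chi(|w|)\,w\big)=\chi(|w|)F(w).$$
This is a branched covering, because $w\mapsto\chi(|w|)w$ is an orientation preserving homeomorphism. It is $C^\infty$, because the derivatives of the homogeneous map $F$ grow at most like powers of $1/|w|$ near $0$.

The new map $f=F_\chi\circ H$ differs from the old one only at points $z$ with $|H(z)|<\varepsilon$. These points are not in $p(Y)$, and they satisfy
$$\re f(z)\geq\re H(z)-\varepsilon>\re z.\qedhere$$
\end{proof}

\begin{lema}\label{wand}
Let $f$ be given by Proposition \ref{model}. Every point outside $p(Y)$ is wandering. In particular, the periodic orbits of $f$ are exactly the images under $p$ of the periodic orbits of $g$ contained in $Y$.
\end{lema}

\begin{proof}
We have $\re f\geq\re$ everywhere, with equality on $p(Y)$. If $z\notin p(Y)$, take $a$ with $\re z<a<\re f(z)$. There is a neighbourhood $U$ of $z$ such that $\re<a$ on $U$ and $\re>a$ on $f(U)$. Then $\re>a$ on $f^k(U)$ for all $k\geq 1$.
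\end{proof}

\begin{obs}\label{one}
The critical value of $f$ is $0$. Its orbit stays in $\{\re z\geq 0\}$, where every point is wandering, so it tends to infinity.

We can add a second critical point without changing the dynamics on $p(Y)$. Fix $z_0\in p(Y)$ and put $F_0(z)=z_0+F(z-z_0)$. This map is the identity on $\{\re z\geq-1\}$, and $\re F_0\geq\re$. Hence $f\circ F_0$ still satisfies both conclusions of Proposition \ref{model}, and $z_0$ is one of its critical points. In this way we obtain fixed point free branched coverings with a periodic critical point. Using Corollary \ref{cor}, we also obtain branched coverings with a recurrent critical point and no periodic point.
\end{obs}

\subsection{The periodic case.}

We turn to Proposition \ref{pcf}. A polynomial of degree $d$ has $d$ fixed points but only $d-1$ fixed external rays (compare \cite{gm}). We will show that a fixed point which is not the end of one of these rays cannot be removed by an isotopy. The method, in the spirit of Asimov and Franks \cite{af}, is to follow the fixed point in a universal cover.

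Let $g$ be a branched covering of degree $d\geq 2$ whose critical points are periodic, and let $P$ be the union of their orbits. {\bf Until the end of this subsection we assume that $g$ has no fixed point in $P$}, as otherwise there is nothing to prove. In particular $|P|\geq 2$.

By Theorem \ref{tbl}, after a conjugation we can write
$$g=q\circ\psi_1,$$
where $q$ is a polynomial and $(\psi_t)_{t\in[0,1]}$ is an isotopy of $\hat\C$ which starts at the identity and fixes every point of $P\cup\{\infty\}$. The maps $q$ and $g$ have the same critical points and agree on $P$. So $P$ is a union of superattracting cycles of $q$, and it contains all the critical points and critical values.

Put
$$V=\C\setminus P,\qquad V'=\C\setminus q^{-1}(P).$$
Then $q:V'\to V$ is a covering and $V'\subset V$. The inclusion is strict, since $q^{-1}(P)$ has $d|P|-(d-1)>|P|$ points. By the Schwarz--Pick lemma, $q$ expands the hyperbolic metric of $V$ at every point of $V'$.

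The fixed points of $q$ in $\C$ lie in $V'$, so they are repelling. Thus $q(z)-z$ has $d$ distinct roots. With $B$ and $\Phi$ as in Section 2.2, consider the $d-1$ sequences
\begin{equation}\label{rays}
\Big(\Phi\big(\exp(d^{-n}+\tfrac{2\pi ik}{d-1})\big)\Big)_{n\geq 0},\qquad k\in\Z/(d-1)\Z.
\end{equation}
We choose a fixed point $a$ of $q$ which is not the limit of any of them.

Let $\pi:\D\to V$ be a holomorphic universal covering with $\pi(0)=a$. Lifting $\pi$ first through $q$ and then through $\pi$, we obtain a holomorphic map $\sigma:\D\to\D$ such that
$$q\circ\pi\circ\sigma=\pi,\qquad\sigma(0)=0.$$
It contracts the hyperbolic metric at every point. In particular $|\sigma'(0)|<1$, the point $0$ is its only fixed point, and $\sigma^n(w)\to 0$ for all $w\in\D$.

\begin{lema}\label{basin}
No connected component of $\pi^{-1}(B)$ meets its image under $\sigma$.
\end{lema}

\begin{proof}
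Since $q^{-1}(B)=B$, the map $\sigma$ sends each component of $\pi^{-1}(B)$ into a component. Suppose that $\sigma(\tilde B)\subset\tilde B$ for one of them. A generator of the fundamental group of $B$ has infinite order in that of $V$, so $\pi:\tilde B\to B$ is a universal covering. Hence $\tilde B$ has a conformal coordinate $\zeta$, ranging over $\{\re\zeta>0\}$, in which $\pi(\zeta)=\Phi(e^\zeta)$.

The relation $q\circ\pi\circ\sigma=\pi$ gives $\sigma(\zeta)=(\zeta+2\pi ik)/d$ for some $k\in\Z$. Therefore
$$\sigma^n\Big(1+\frac{2\pi ik}{d-1}\Big)=d^{-n}+\frac{2\pi ik}{d-1}.$$
These points converge in $\D$ to $0$. So one of the sequences (\ref{rays}) converges to $a$, contrary to the choice of $a$.
\end{proof}

Lift the isotopy $(\psi_t|_V)$ to an isotopy $(\tilde\psi_t)$ of $\D$ starting at the identity. It commutes with the deck transformations. Define
$$Z=\{(t,w)\in[0,1]\times\D:\ \sigma(w)=\tilde\psi_t(w)\}.$$
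If $(t,w)\in Z$, then $\pi(w)=q(\pi(\sigma(w)))=q(\psi_t(\pi(w)))$. That is, $\pi(w)$ is a fixed point of $q\circ\psi_t$.

\begin{lema}\label{compact}
The set $Z$ is compact.
\end{lema}

\begin{proof}
We first show that the points $\pi(w)$, for $(t,w)\in Z$, lie in a compact subset of $V$. The maps $q\circ\psi_t$ agree with $g$ on $P$, so none of them has a fixed point in $P$. By compactness, none has a fixed point in some neighbourhood of $P$.

Next, there is $R>0$ such that $\psi_s(z)\in B$ for all $s\in[0,1]$ whenever $|z|>R$. Suppose that $(t,w)\in Z$ and $|\pi(w)|>R$. Then the path $s\mapsto\tilde\psi_s(w)$, $s\in[0,t]$, joins $w$ to $\sigma(w)$ inside $\pi^{-1}(B)$. This contradicts Lemma \ref{basin}. So there is a compact set $C\subset V$ containing $a$ and all the points $\pi(w)$ with $(t,w)\in Z$.

Every point of $P\cup\{\infty\}$ belongs to a superattracting cycle of $q$. We can therefore choose open round disks around these points, with pairwise disjoint closures, whose union $U$ satisfies $q(U)\subset U$. We take them so small that their closures miss the compact set $\bigcup_t\psi_t(C)$.

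Put $V_0=\hat\C\setminus U$. This is a compact surface with boundary and a deformation retract of $V$. Moreover $q^{-1}(V_0)$ is a compact subset of $V_0\cap V'$. Consequently $\tilde V_0=\pi^{-1}(V_0)$ is connected, $\sigma(\tilde V_0)\subset\tilde V_0$, and the hyperbolic norm of the derivative of $\sigma$ is at most some $\kappa<1$ on $\tilde V_0$.

Let $\rho$ be the distance on $\tilde V_0$ given by the hyperbolic length of paths in $\tilde V_0$. Then $\sigma$ is $\kappa$-Lipschitz for $\rho$. The function $(t,w)\mapsto\rho(w,\tilde\psi_t(w))$ is continuous on $[0,1]\times\pi^{-1}(C)$ and invariant under deck transformations, so it is bounded by a constant $M$. For $(t,w)\in Z$ we get
$$\rho(0,w)\leq\rho(\sigma(0),\sigma(w))+\rho(\tilde\psi_t(w),w)\leq\kappa\,\rho(0,w)+M.$$
Thus $\rho(0,w)\leq M/(1-\kappa)$. Since $\rho$ is at least the hyperbolic distance and $Z$ is closed, $Z$ is compact.
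\end{proof}

\begin{proof}[Proof of Proposition \ref{pcf}]
By Lemma \ref{compact}, there is $r\in(0,1)$ such that none of the maps $\sigma-\tilde\psi_t:\D\to\C$ vanishes on the circle $|w|=r$. Their winding number about $0$ along this circle is therefore independent of $t$. For $t=0$ it equals $1$, because $\sigma(w)-w$ is holomorphic and has a single zero, which is simple and lies at $0$. Hence $\sigma-\tilde\psi_1$ vanishes at some point $w$, and $\pi(w)$ is a fixed point of $q\circ\psi_1=g$.
\end{proof}

\subsection{Proof of the Theorems.}

To reduce Theorem \ref{crit} to Proposition \ref{pcf}, we close orbits by perturbations supported in free disks, as Franks did for homeomorphisms \cite{franks}. Here we must perturb both in the source and in the target, so as to move the critical values as well as the critical points.

\begin{lema}\label{closing}
Let $f$ be a fixed point free branched covering whose critical points are all non-wandering. Then there is a fixed point free branched covering of the same degree whose critical points are all periodic.
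\end{lema}

\begin{proof}
Let $c_1,\ldots,c_m$ be the critical points. Choose pairwise disjoint free closed disks $D_j$, with $c_j\in\inte D_j$, such that $f:D_j\to D_j'=f(D_j)$ is a power map of the closed unit disk in suitable charts centred at $c_j$ and $f(c_j)$.

Since $c_j$ is non-wandering, there is a least $k_j\geq 1$ such that the open set
$$W_j=\inte D_j\cap f^{-k_j}(\inte D_j)$$
is non-empty. For $x\in W_j$ the points $f(x),\ldots,f^{k_j}(x)$ are distinct. Indeed, $f^k(x)=f^l(x)$ with $1\leq k<l\leq k_j$ would give $f^{k_j-(l-k)}(x)=f^{k_j}(x)\in\inte D_j$, against the minimality of $k_j$.

As $f$ is finite to one, we can choose points $x_j\in W_j$, one after another, so that the sets
$$S_j=\{f(x_j),\ldots,f^{k_j}(x_j)\}$$
are pairwise disjoint and contain no critical point and no critical value. Write
$$s_j=f(x_j)\in\inte D_j',\qquad e_j=f^{k_j}(x_j)\in\inte D_j,\qquad S=\bigcup_j\big(S_j\setminus\{e_j\}\big).$$
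The finite set $S$ contains no $e_j$ and no $c_j$. Its image $f(S)$ contains no $s_j$ and no $f(c_j)$. We can therefore choose:
\begin{itemize}
\item a homeomorphism $h_j$ of $D_j$ which fixes $\partial D_j$ and $S\cap D_j$ pointwise and sends $e_j$ to $c_j$;
\item a homeomorphism $h_j'$ of $D_j'$ which fixes $\partial D_j'$ and $f(S)\cap D_j'$ pointwise and sends $f(c_j)$ to $s_j$.
\end{itemize}

Define $g=h_j'\circ f\circ h_j$ on each $D_j$, and $g=f$ elsewhere. This is a branched covering of the same degree as $f$, and its critical points are $e_1,\ldots,e_m$. It agrees with $f$ on $S$ and sends $e_j$ to $s_j$, so each $S_j$ is a periodic orbit of $g$. Finally, $g(D_j)=D_j'$ is disjoint from $D_j$, so $g$ has no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If $f$ had no fixed point, Lemma \ref{closing} would produce a map contradicting Proposition \ref{pcf}.
\end{proof}

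\begin{proof}[Proof of Theorem \ref{real}]
For $0\leq j\leq d-1$, put
$$I_j=\Big[\frac{2j}{2d-1},\frac{2j+1}{2d-1}\Big],\qquad g(t)=(2d-1)t-2j\ \text{ on }I_j.$$
Each $I_j$ is expanded onto $[0,1]$. So the itinerary map conjugates $g$, on the set of points whose orbits stay in $I$, to the full shift on $d$ symbols. Let $Y$ be the set of points whose itinerary belongs to $X$. Take the $C^\infty$ map $f$ given by Proposition \ref{model}, and put $K=p(Y)$. Lemma \ref{wand} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
{\it Item 1(a).} Apply Theorem \ref{real} to a minimal subshift given by Proposition \ref{gr}. It has positive entropy, so it is infinite and has no periodic point. By minimality, $f(K)=K$.

\smallskip
In the next two items we define $g$ on two intervals only. If $d>2$, we add $d-2$ further intervals to their right, and let $g$ be the identity on these.

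\smallskip
{\it Item 1(b).} Let $g(t)=3t$ on $I_0=[0,\frac13]$ and $g(t)=3t-2$ on $I_1=[\frac23,1]$. We use the classical construction of ordered orbits by truncation (compare \cite{bs}). For $c\in[0,1]$, put
$$Y_c=\Big[\frac c3,\frac13\Big]\cup\Big[\frac23,\frac{2+c}3\Big].$$
Define $G_c$ on $[0,1]$ to be $3t$ on the first of these intervals, $3t-1$ on the second, and continuous and constant on the intervals that remain. Then $G_c(0)=c$ and $G_c(1)=1+c$, and we extend $G_c$ by $G_c(t+1)=G_c(t)+1$. It is non-decreasing and depends continuously on $c$. Its rotation number is $0$ for $c=0$ and $1$ for $c=1$. By Proposition \ref{rot}, there is $c\in(0,1)$ for which the induced circle map $\bar G$ has no periodic point.

On $Y_c$ the map $\bar G$ agrees with $g$ modulo $1$. Hence $g$ has no periodic orbit contained in $Y_c$. Every point of the circle outside $Y_c$ is sent to $c$ by $\bar G$ or by $\bar G^2$. Since $c$ is not periodic, its orbit stays in $Y_c\subset(0,1)$, and is therefore an orbit of $g$. Its $\omega$-limit set $L\subset Y_c$ is non-empty and compact, and $g(L)=L$. Take the piecewise affine map given by Proposition \ref{model} for $Y=Y_c$, and put $K=p(L)$. By Lemma \ref{wand}, this map has no periodic point.

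\smallskip
{\it Item 1(c).} Let $g$ be a Denjoy homeomorphism of the circle, with minimal Cantor set $Y$. Cut the circle at a point $o\notin Y$, and identify the result with $\R$, respecting the orientation. The point $g^{-1}(o)$ is not in $Y$, and $g$ is increasing on each side of it. So $Y$ is contained in two disjoint compact intervals on each of which $g$ is continuous and strictly increasing. Apply Proposition \ref{model} and Lemma \ref{wand}, with $K=p(Y)$.

\smallskip
{\it Item 2.} Let $\mathcal P$ be a set of positive integers. Let $\tau$ be the Thue--Morse word, put $u=0111\tau$, and let $w_n$ be the prefix of $u$ of length $n$.

The word $w_n$ is not a proper power $v^k$. If $|v|\geq 4$, the factor $111$ would occur twice in $u$, which is impossible by Proposition \ref{thue}. If $|v|\leq 3$, then $u$ would begin with $00$, $0101$ or $0110$. So the sequence $w_n^\infty$ has least period $n$.

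Let $X$ be the smallest subshift containing $\tau$ and the sequences $w_n^\infty$, $n\in\mathcal P$. Suppose that $X$ contains a periodic sequence $v^\infty$ outside the orbits of these $w_n^\infty$. Then, for every $N$, the word $v^N$ occurs in $\tau$ or in $w_nw_n$ for some large $n$. A factor of $w_nw_n$ consists of at most two factors of $\tau$ and at most eight further letters. For large $N$, it follows in both cases that $vvv$ occurs in $\tau$, a contradiction. So the set of least periods of $X$ is $\mathcal P$, and Theorem \ref{real} gives the required map.
\end{proof}

\end{document}
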